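\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\uno}[1]{\mathbf{1}_{#1}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Myopic non-intersection by a change of measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arista, Remenik and Sep\'ulveda proved that Brownian motions in a strong periodic potential, conditioned at each instant to avoid one another for a prescribed amount of time, converge to Poisson walks conditioned in the same way. We give a short, self-contained proof. Both myopic systems have explicit densities with respect to independent particles, given by the same formula in terms of the survival probability and the hazard rate of the first collision. The theorem then follows from a one-sided comparison of the two densities.
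\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and motivation}

Conditioning independent paths never to meet leads to Doob transforms such as Dyson Brownian motion. Arista, Remenik and Sep\'ulveda \cite{ARS} introduced a \emph{myopic} version of this conditioning, in which the particles only look $T$ units of time ahead. Their main theorem concerns Brownian particles in a deep, tilted periodic potential. If $T$ is comparable to the time needed to change wells, then the sites occupied by the particles evolve in the limit as myopic Poisson walks. These walks form a family which, as they also show, connects TASEP with walks conditioned never to meet.

The proof in \cite{ARS}, which is the only one we know of, realizes both systems through an acceptance-rejection algorithm and couples the two algorithms round by round. Setting up the algorithm requires a study of conditioned diffusions started at the boundary of the Weyl chamber. Running the coupling requires control of the particles at restart times which depend on their own future.

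Here we work with independent particles throughout. It is observed in \cite[Sec.~3.1]{ARS} that the generator of the myopic walks resembles a Doob transform by a function which is not harmonic. Such transforms are exponential changes of measure \cite{PR,CT}. (A related formula is used in \cite{Shi} to compare exclusion dynamics with conditioning on never colliding.) We show that the myopic diffusions are given by the same change of measure, and we pass to the limit in the density. No result of \cite{ARS} is used. The metastability estimates which we need are derived from the classical formulas for one-dimensional diffusions.

\subsection{The model}

\subsubsection{Brownian motion in a periodic potential}

Let $v(x)=u(x)-bx$, where $b>0$ and $u\in C^\infty(\rr)$ has period $1$. As in \cite{ARS}, the local minima of $v$ are the integers, its local maxima are the points of $\zz+\frac12$, and $v(0)=0$, $v(\frac12)=1$. Thus $v$ is strictly increasing on $[0,\frac12]$ and strictly decreasing on $[\frac12,1]$, and $v(x+1)=v(x)-b$. For $\kappa>0$ consider
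\begin{equation}\label{e.SDE}
d\X(t)=-\kappa v'(\X(t))\,dt+dB(t).
\end{equation}
Write $[x]=\lfloor x+\frac12\rfloor$. Let $[\X](t)$ be the last integer visited by $\X$ during $[0,t]$, or $[\X(0)]$ if there is none. On vectors, brackets act coordinatewise. The time scale of the problem is any family $\lambda^\kappa$ such that, for $\X(0)=0$,
\begin{equation}\label{e.FW}
[\X](\lambda^\kappa\,\cdot)\ \text{ converges in distribution, as $\kappa\to\infty$, to a rate $1$ Poisson process}.
\end{equation}
We will see in Section \ref{s.one} that such families exist and satisfy $\lambda^\kappa=e^{2\kappa+o(\kappa)}$.

\subsubsection{The myopic systems}

From now on, unless stated otherwise, $\X$ consists of $N$ independent solutions of \eqref{e.SDE} and $\Y$ consists of $N$ independent rate $1$ Poisson processes. Let
\[\Omega_N=\{x\in\rr^N:x_1<\dots<x_N\},\qquad\Omega_N^\zz=\Omega_N\cap\zz^N.\]
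The collision time of a path $\omega$ is $\tau(\omega)=\inf\{t\ge0:\omega(t)\notin\Omega_N\}$. The two survival probabilities are
\[g_t(x)=\pp_x(\tau(\X)>t),\qquad h_t(y)=\pp_y(\tau(\Y)>t).\]

The following definitions are those of \cite{ARS}. The system of \emph{myopic random walks} (mRW) with foresight $L>0$ is the Markov chain $\Y^{(L)}$ on $\Omega_N^\zz$ which jumps from $y$ to $y+e_i$ at rate $h_L(y+e_i)/h_L(y)$.

For the diffusions, fix $0<\ep<T$. Run $\X$, conditioned on $\tau(\X)>T$, for time $\ep$. Then start afresh from the point reached, and repeat. Call the resulting process $\X^{(T,\ep)}$. The system of \emph{myopic Brownian motions} (mBM) with foresight $T$ is the limit in law $\X^{(T)}$ of $\X^{(T,\ep)}$ as $\ep\to0$.

\subsection{Main results}

For a survival probability $f$ (such as $g$ or $h$) and a path $\omega$, set
\begin{equation}\label{e.Phi}
\Phi^{f,T}_t(\omega)=\uno{\tau(\omega)>t}\,\frac{f_T(\omega(t))}{f_T(\omega(0))}\,
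\exp\Big(\int_0^t\big(-\partial_T\log f_T\big)(\omega(s))\,ds\Big).
\end{equation}
The function $-\partial_T\log f_T\geq0$ is the hazard rate of the collision time at time $T$. We set it equal to $0$ outside $\Omega_N$.

\begin{thm}\label{t.density}
Let $t>0$, $y\in\Omega_N^\zz$ and $x\in\Omega_N$.
\begin{enumerate}
\item[(i)] The law on $[0,t]$ of $\Y^{(L)}$ has density $\Phi^{h,L}_t$ with respect to that of $\Y$, when both start at $y$.
\item[(ii)] The limit defining $\X^{(T)}$ exists. Its law on $[0,t]$ has density $\Phi^{g,T}_t$ with respect to that of $\X$, when both start at $x$.
\end{enumerate}
\end{thm}

From this we deduce the main result of \cite{ARS}, which is Theorem 1.2 there.

\begin{thm}[Arista--Remenik--Sep\'ulveda]\label{t.main}
Let $\lambda^\kappa$ satisfy \eqref{e.FW}, and suppose that $T^\kappa/\lambda^\kappa\to L>0$. Start the mBM at a point $x\in\Omega_N$ with no coordinate in $\zz+\frac12$, and the mRW at $[x]\in\Omega_N^\zz$. Then
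\[\big[\X^{(T^\kappa)}\big](\lambda^\kappa\,\cdot)\xrightarrow[\kappa\to\infty]{}\Y^{(L)}\]
in distribution, for the Skorohod topology on $D([0,\infty),\zz^N)$.
\end{thm}

\begin{rem}
The condition $[x]\in\Omega_N^\zz$ is implicit in the statement in \cite{ARS} and is assumed in its proof. It is necessary, since Skorohod convergence forces the limit to start at $[x]$, and $\Omega_N^\zz$ is the state space of the mRW. We do not need the critical points of $v$ to be non-degenerate.
\end{rem}

The only delicate term in \eqref{e.Phi} is the hazard rate, because it is a derivative of the survival probability. However, probability densities integrate to $1$, so, as in Scheff\'e's lemma, a lower bound is enough. The lower bound comes from the fact that the particles can postpone their collision by a short time, at little cost, by waiting in their wells (Lemma \ref{l.hazard}).

\section{Non-intersection in a finite interval}

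We need two facts about survival probabilities. The first is the reflection principle of Karlin and McGregor \cite{KM} in integrated form; see also \cite{DO}. Let $\Delta(x)=\prod_{i<j}(x_j-x_i)$ and $\sgn0=0$.

\begin{lem}\label{l.sign}
For $x\in\rr^N$ and $y\in\zz^N$ in the closure of $\Omega_N$,
\[g_t(x)=\ee_x[\sgn\Delta(\X(t))],\qquad h_t(y)=\ee_y[\sgn\Delta(\Y(t))].\]
\end{lem}

\begin{proof}
On $\{\tau>t\}$ the sign is $1$. At time $\tau$ two coordinates are equal. Exchanging them from then on preserves the law of the process, by the strong Markov property, and reverses the sign of $\Delta$. Hence $\{\tau\le t\}$ contributes zero.
\end{proof}

In particular, $g_t$ is obtained by applying the semigroup of $\X$ to a bounded function. Since $v'$ and all its derivatives are bounded, parabolic regularity \cite{Fri} shows that $(t,x)\mapsto g_t(x)$ is smooth on $(0,\infty)\times\Omega_N$.

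The second fact will only be used to dominate the limit $\ep\to0$, with $\kappa$ fixed.

\begin{lem}\label{l.dom}
Given $\kappa$ and $T$, there is a constant $C$ such that $0<g_{T-\ep}(x)\le(1+C\ep)g_T(x)$ for all $x\in\Omega_N$ and $0\le\ep\le T/2$.
\end{lem}

\begin{proof}
Let $W$ consist of $N$ independent Brownian motions with drift $\kappa b$, and let $w_t(x)=\pp_x(\tau(W)>t)$. A common drift does not affect $\tau$. So the Karlin--McGregor formula \cite{KM}, followed by the Harish-Chandra--Itzykson--Zuber formula \cite{HC,IZ} for the determinant, gives
\begin{align*}
w_t(x)&=\int_{\Omega_N}\det\Big[\tfrac1{\sqrt{2\pi t}}e^{-(x_i-z_j)^2/2t}\Big]_{i,j=1}^N\,dz\\
&=c_N\,t^{-N^2/2}\int_{\Omega_N}\Delta(x)\Delta(z)\int_{U(N)}e^{-\|\mathrm{diag}(x)-U\mathrm{diag}(z)U^*\|^2/2t}\,dU\,dz.
\end{align*}
Here $c_N>0$, $dU$ is Haar measure and $\|\cdot\|$ is the Hilbert--Schmidt norm. Thus $t^{N^2/2}w_t(x)$ is positive and increasing in $t$.

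By Girsanov's theorem and It\^o's formula, the logarithm of the density of $\X$ with respect to $W$ on $[0,T]$ is
\[\sum_{i=1}^N\Big(\kappa u(W_i(0))-\kappa u(W_i(T))+\int_0^T\big(\kappa^2bu'+\tfrac\kappa2u''-\tfrac{\kappa^2}2(u')^2\big)(W_i(s))\,ds\Big).\]
As $u$ is periodic, this is bounded in absolute value by a constant $M$. Therefore $g_T(x)>0$ and
\[\frac{g_{T-\ep}(x)}{g_T(x)}-1=\frac{\pp_x(T-\ep<\tau(\X)\le T)}{\pp_x(\tau(\X)>T)}
\le e^{2M}\Big(\frac{w_{T-\ep}(x)}{w_T(x)}-1\Big)\le e^{2M}\Big(\big(\tfrac T{T-\ep}\big)^{N^2/2}-1\Big),\]
which is at most $C\ep$.
\end{proof}

\section{Densities of myopic random walks and Brownian motions}

\subsection{Density of the mRW}

Write $r_L=-\partial_L\log h_L$. For $y\in\Omega_N^\zz$, the backward equation $\partial_Lh_L(y)=\sum_ih_L(y+e_i)-Nh_L(y)$ says that the total jump rate of the mRW at $y$ is $N-r_L(y)$. In particular
\begin{equation}\label{e.rbd}
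0\le r_L\le N,
\end{equation}
and the chain does not explode.

\begin{proof}[Proof of Theorem \ref{t.density}(i)]
The likelihood of a path $\omega$ on $[0,t]$ is the product of the rates of its jumps, times the exponential of minus the integrated total rate. For $\Y$ this equals $e^{-Nt}$. For $\Y^{(L)}$ it vanishes unless $\tau(\omega)>t$. In that case the product telescopes, and the likelihood is
\[\frac{h_L(\omega(t))}{h_L(\omega(0))}\exp\Big(-\int_0^t\big(N-r_L(\omega(s))\big)\,ds\Big).\]
The ratio of the two likelihoods is $\Phi^{h,L}_t(\omega)$.
\end{proof}

\subsection{Density of the mBM}

A similar product telescopes for the diffusions.

\begin{proof}[Proof of Theorem \ref{t.density}(ii)]
By the Markov property, conditioning on $\tau(\X)>T$ weights the law of $\X$ on $[0,\ep]$ by $\uno{\tau(\X)>\ep}\,g_{T-\ep}(\X(\ep))/g_T(\X(0))$. Multiplying $n=\lceil t/\ep\rceil$ such factors, we find that the density of $\X^{(T,\ep)}$ on $[0,n\ep]$ is
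\[D_\ep=\uno{\tau(\X)>n\ep}\,\frac{g_T(\X(n\ep))}{g_T(x)}\prod_{k=1}^n\frac{g_{T-\ep}(\X(k\ep))}{g_T(\X(k\ep))}.\]
If $\tau(\X)\le t$ then $D_\ep=0$. Otherwise the path stays in a compact subset of $\Omega_N$ until slightly after time $t$. Since $g$ is smooth and positive there, the logarithm of the product is
\[\sum_{k=1}^n\big(-\ep\,\partial_T\log g_T(\X(k\ep))+O(\ep^2)\big),\]
which converges to the integral in \eqref{e.Phi}. Thus $D_\ep\to\Phi^{g,T}_t(\X)$ pointwise.

By Lemma \ref{l.dom}, $D_\ep\le e^{C(t+T)}/g_T(x)$ for $\ep\le T/2$, so the convergence also holds in $L^1$. Hence the law of $\X^{(T,\ep)}$ on $[0,t]$ converges in total variation to the probability measure with density $\Phi^{g,T}_t$. These limits are consistent in $t$, so they define the law of a continuous process on $[0,\infty)$.
\end{proof}

\section{From the mBM to the mRW}

We now speed up time and write $\X^\kappa(t)=\X(\lambda^\kappa t)$. All limits and $o(1)$ terms refer to $\kappa\to\infty$. We will repeatedly use Laplace's principle: if a continuous function $f$ on a compact interval or triangle has a unique maximizer, then the probability measure proportional to $e^{2\kappa f}$ concentrates at that point, and $\int e^{2\kappa f}=e^{2\kappa\max f+o(\kappa)}$.

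Fix $a\in(0,\frac12)$ such that each coordinate of the initial condition in Theorem \ref{t.main} is within $a$ of an integer. Since $v(-\frac12)=1+b$, we can choose $\alpha\in(-\frac12,-a)$ with $v(\alpha)>\max\{1,b\}$. Set
\[J=[-a,a]\ \subset\ I=(\alpha,\alpha+1).\]
The integer translates of $I$ are disjoint. The only maximizer of $v$ on $[\alpha,1]$ is $\alpha$, and the only minimizer of $v$ on $[\alpha,\alpha+1]$ is $0$. So the probability measure $\mu$ on $I$ with density proportional to $e^{-2\kappa v}$ satisfies $\mu(J)\to1$.

\subsection{Metastability of a single particle}\label{s.one}

In this subsection $N=1$, and $H_z$ is the hitting time of $z$ by $\X^\kappa$. We assume for the moment that
\begin{equation}\label{e.lambda}
\lambda^\kappa/\Lambda^\kappa\to1,\qquad\text{where}\qquad\Lambda^\kappa=2\iint_{-\frac12\le z\le w\le1}e^{2\kappa(v(w)-v(z))}\,dz\,dw.
\end{equation}
On this triangle $v(w)-v(z)=\int_z^wv'$ attains its maximum, which is $1$, only at $(z,w)=(0,\frac12)$. In particular $\Lambda^\kappa=e^{2\kappa+o(\kappa)}$.

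The next lemma is a form of the classical exponential exit law \cite{Day,GOV}. As in the resolvent approach to metastability (see \cite{LM} for periodic drifts), the point is that a Laplace transform is nearly constant on the well.

\begin{lem}\label{l.exit}
Let $\beta\in\{\alpha+1,1\}$, $\zeta=H_\alpha\wedge H_\beta$ and $\delta>0$. Uniformly over starting points $x\in J$:
\begin{enumerate}
\item[(i)] $\pp_x(H_\beta<H_\alpha)\to1$;
\item[(ii)] $\zeta$ converges in law to an exponential variable of mean $1$;
\item[(iii)] $\pp_x(H_0<\zeta\wedge\delta)\to1$.
\end{enumerate}
\end{lem}

\begin{proof}
The diffusion $\X^\kappa$ has scale density $e^{2\kappa v}$ and speed density $2e^{-2\kappa v}/\lambda^\kappa$. The formulas for exit probabilities and for the Green function \cite[Ch.~VII, \S3]{RY} read
\begin{gather}
p(x):=\pp_x(H_\beta<H_\alpha)=\int_\alpha^xe^{2\kappa v}\Big/\int_\alpha^\beta e^{2\kappa v},\label{e.scale}\\
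\ee_x\int_0^\zeta\phi(\X^\kappa(s))\,ds=\int_\alpha^\beta\int_{x\vee z}^\beta\phi(z)\,p(x\wedge z)\,\frac2{\lambda^\kappa}e^{2\kappa(v(w)-v(z))}\,dw\,dz.\label{e.green}
\end{gather}
Laplace's principle in \eqref{e.scale} gives (i).

By \eqref{e.lambda}, the measure $\frac2{\lambda^\kappa}e^{2\kappa(v(w)-v(z))}\,dw\,dz$ on the triangle has mass $1+o(1)$. All but $o(1)$ of this mass lies in the rectangle $J\times(a,\beta)$, which is a neighborhood of $(0,\frac12)$ contained in the domain of integration in \eqref{e.green}. On this rectangle $p(x\wedge z)=1-o(1)$, and the measure is a product whose first factor is proportional to $\mu$. Hence, uniformly in $x\in J$ and in measurable $\phi$ with $0\le\phi\le1$,
\begin{equation}\label{e.occ}
\ee_x\int_0^\zeta\phi(\X^\kappa(s))\,ds=\int\phi\,d\mu+o(1).
\end{equation}

Take $\phi(x)=\ee_x[e^{-\theta\zeta}]$ with $\theta>0$. Since $1-e^{-\theta\zeta}=\theta\int_0^\zeta e^{-\theta(\zeta-s)}ds$, the Markov property and \eqref{e.occ} give $1-\phi(x)=\theta\int\phi\,d\mu+o(1)$ on $J$. Integrating against $\mu$ yields $\int\phi\,d\mu\to1/(1+\theta)$. Hence $\phi\to1/(1+\theta)$ uniformly on $J$, which proves (ii).

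Finally, $\pp_x(H_0<\zeta)\to1$. For $x\le0$ this follows from (i). For $x>0$ the complementary probability is $\int_0^xe^{2\kappa v}/\int_0^\beta e^{2\kappa v}$, which tends to $0$ because $a<\frac12<\beta$. By the strong Markov property and \eqref{e.occ} with $\phi=1$,
\[\ee_x[H_0\wedge\zeta]=\ee_x[\zeta]-\pp_x(H_0<\zeta)\,\ee_0[\zeta]\to0,\]
and (iii) follows.
\end{proof}

Take $\beta=1$. Parts (i) and (ii) say that the first jump of $[\X^\kappa]$ is to the right with probability tending to $1$, and occurs at an asymptotically exponential time. By the strong Markov property and periodicity, the successive holding times and jumps of $[\X^\kappa]$ converge jointly in law to those of a rate $1$ Poisson process. So \eqref{e.lambda} implies \eqref{e.FW}.

Conversely, suppose that $\lambda^\kappa$ satisfies \eqref{e.FW}. Then the first jump time of $[\X]$ converges to a mean $1$ exponential whether it is divided by $\lambda^\kappa$ or by $\Lambda^\kappa$, which forces $\lambda^\kappa/\Lambda^\kappa\to1$. Assuming \eqref{e.lambda} therefore loses no generality.

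The next estimate says that a particle which waits in its well is close to equilibrium there.

\begin{lem}\label{l.minor}
Let $\zeta$ be the exit time from $I$, and let $\delta>0$. Uniformly in $x\in J$, $s\ge\delta$ and Borel $A\subseteq J$,
\[\pp_x(\X^\kappa(s)\in A,\ \zeta>s)\ge(e^{-s}-o(1))\,\mu(A).\]
\end{lem}

\begin{proof}
Since $\mu$ is a multiple of the speed measure, the process killed at $\zeta$ has a jointly continuous, symmetric transition density $q_s(x,z)$ with respect to $\mu$ \cite[\S4.11]{IM}. On the diagonal we use the standard Cauchy--Schwarz bound (see e.g.\ \cite{CG}): for $0<s'\le s$,
\[q_{s'}(0,0)=\int q_{s'/2}(0,z)^2\,\mu(dz)\ge\pp_0(\zeta>s'/2)^2\ge\pp_0(\zeta>s/2)^2\ge e^{-s}-o(1).\]
The last step is Lemma \ref{l.exit}(ii). It is uniform in $s$ because the limiting distribution function is continuous.

Let $\gamma=\inf_{x\in J}\pp_x(H_0<\zeta\wedge\frac\delta3)$, which tends to $1$ by Lemma \ref{l.exit}(iii). The strong Markov property at $H_0$ and the continuity of $q$ give, for $x,z\in J$ and $s>\delta/3$,
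\[q_s(x,z)\ge\gamma\min_{s'\in[s-\delta/3,\,s]}q_{s'}(0,z).\]
For $s\ge\delta$ we can apply this bound a second time, to $q_{s'}(0,z)=q_{s'}(z,0)$. We obtain
\[q_s(x,z)\ge\gamma^2\min_{s'\in[s-2\delta/3,\,s]}q_{s'}(0,0)\ge e^{-s}-o(1).\qedhere\]
\end{proof}

\begin{lem}\label{l.TV}
Fix $t>0$. Let $\Y$ start at $0$, and let $\xi$ be independent of $\Y$ with law $\mu$. Uniformly over starting points $x\in J$, the total variation distance between the laws of
\[\big([\X^\kappa](t),\ \X^\kappa(t)-[\X^\kappa](t)\big)\qquad\text{and}\qquad(\Y(t),\xi)\]
tends to $0$.
\end{lem}

\begin{proof}
Fix an integer $k\ge0$ and $\delta\in(0,t)$. If the particle hits $k$ and then stays in $k+I$ until time $t$, then $[\X^\kappa](t)=k$. So Lemma \ref{l.minor}, applied at time $H_k$, gives for $A\subseteq J$
\[\pp_x\big([\X^\kappa](t)=k,\ \X^\kappa(t)-k\in A\big)\ge\big(\ee_x\big[e^{-(t-H_k)}\uno{H_k\le t-\delta}\big]-o(1)\big)\mu(A).\]
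By Lemma \ref{l.exit}, $H_k$ converges in law to the hitting time $\Gamma_k$ of $k$ by $\Y$. The expectation therefore converges to $\pp(\Gamma_k\le t-\delta,\,\Y(t)=k)$. As $\delta$ is arbitrary, the left hand side is at least $(\pp(\Y(t)=k)-o(1))\mu(A)$, uniformly in $x$ and $A$. Thus, for every $K$, the two laws dominate a common measure of mass $\pp(\Y(t)\le K)-o(1)$. Now let $K\to\infty$.
\end{proof}

\subsection{The collision time}

We return to $N$ independent particles, and write
\[h^\kappa_t(x)=\pp_x(\tau(\X^\kappa)>t)=g_{\lambda^\kappa t}(x),\qquad r^\kappa_t=-\partial_t\log h^\kappa_t.\]
In this subsection $y\in\zz^N$ and $t>0$ are fixed, $t^\kappa\to t$, and \emph{all statements are uniform over starting points $x\in y+J^N$}.

The jump times of the coordinates of $[\X^\kappa]$ converge jointly to those of $\Y$, which almost surely differ from each other and from $t$. Hence, with $\Y(0)=y$,
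\begin{equation}\label{e.free}
[\X^\kappa]\longrightarrow\Y\quad\text{in distribution in }D([0,t],\zz^N).
\end{equation}
Also, by Lemma \ref{l.TV}, for each fixed $s>0$,
\begin{equation}\label{e.typical}
[\X^\kappa](s)\text{ is tight}\qquad\text{and}\qquad\pp_x\big(\X^\kappa(s)\in[\X^\kappa](s)+J^N\big)\to1.
\end{equation}
So an estimate which holds for each $y$, uniformly in $x\in y+J^N$, may be evaluated at the random pair $(\X^\kappa(s),[\X^\kappa](s))$, with an error which tends to $0$ in probability.

Each of the next three lemmas handles one of the factors in \eqref{e.Phi}.

\begin{lem}\label{l.h}
$h^\kappa_{t^\kappa}(x)\to h_t(y)$.
\end{lem}

\begin{proof}
Survival probabilities are monotone in time and $h_t(y)$ is continuous in $t$, so we may take $t^\kappa=t$. If $x\notin\Omega_N$ then $y\notin\Omega_N$, and both sides vanish. Otherwise $y$ is in the closure of $\Omega_N$. By Lemmas \ref{l.sign} and \ref{l.TV},
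\[h^\kappa_t(x)=\ee_y[\sgn\Delta(\Y(t)+\xi)]+o(1),\]
where $\xi$ has law $\mu^{\otimes N}$ and is independent of $\Y$. Now $\ee[\sgn\Delta(k+\xi)]=\sgn\Delta(k)$ for every $k\in\zz^N$. Indeed, if the $k_i$ are distinct then adding $\xi$ does not change their order, while if $k_i=k_j$ with $i\ne j$ then exchanging $\xi_i$ and $\xi_j$ shows that both sides vanish. A second application of Lemma \ref{l.sign} finishes the proof.
\end{proof}

\begin{lem}\label{l.ind}
If $y\in\Omega_N^\zz$, then $\pp_x\big(\tau([\X^\kappa])>t,\ \tau(\X^\kappa)\le t\big)\to0$.
\end{lem}

\begin{proof}
Let $S\subset(0,t)$ be finite, and let $G$ be the event that $[\X^\kappa](s)\in\Omega_N$ for all $s\in S$. By the Markov property, Lemma \ref{l.h} and \eqref{e.typical},
\[\pp_x\big(G^c,\ \tau(\X^\kappa)>t\big)\le\sum_{s\in S}\ee_x\big[h^\kappa_{t-s}(\X^\kappa(s))\,\uno{[\X^\kappa](s)\notin\Omega_N}\big]\to0.\]
Using \eqref{e.free}, the probability in the statement is therefore at most
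\[\pp_x\big(G,\ \tau(\X^\kappa)\le t\big)=\pp_x(G)-h^\kappa_t(x)+o(1)\longrightarrow\pp_y\big(\Y(s)\in\Omega_N\ \forall s\in S\big)-h_t(y).\]
As $S$ increases to a dense subset of $(0,t)$, the right hand side decreases to $\pp_y(\tau(\Y)=t)=0$.
\end{proof}

\begin{lem}\label{l.hazard}
If $y\in\Omega_N^\zz$, then $r^\kappa_{t^\kappa}(x)\ge r_t(y)-o(1)$.
\end{lem}

\begin{proof}
Let $f^\kappa_t=-\partial_th^\kappa_t\ge0$ be the density of the collision time. Fix $\delta\in(0,t/2)$ and let $s\in[\delta,2\delta]$, so that $s<t^\kappa$ for large $\kappa$. Apply the Markov property at time $s$ to $\ep^{-1}\pp_x(t^\kappa<\tau(\X^\kappa)\le t^\kappa+\ep)$ and let $\ep\to0$. Fatou's lemma gives
\[f^\kappa_{t^\kappa}(x)\ge\ee_x\big[f^\kappa_{t^\kappa-s}(\X^\kappa(s))\,\uno{\tau(\X^\kappa)>s}\big].\]
The particles cannot collide while they stay in the disjoint intervals $y_i+I$. Hence, by Lemma \ref{l.minor} and independence, uniformly in $s\in[\delta,2\delta]$,
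\[f^\kappa_{t^\kappa}(x)\ge(e^{-2N\delta}-o(1))\int_{J^N}f^\kappa_{t^\kappa-s}(y+z)\,\mu^{\otimes N}(dz).\]
The left hand side does not depend on $s$. Averaging over $s$ removes the derivative on the right:
\[f^\kappa_{t^\kappa}(x)\ge(e^{-2N\delta}-o(1))\int_{J^N}\frac{h^\kappa_{t^\kappa-2\delta}(y+z)-h^\kappa_{t^\kappa-\delta}(y+z)}\delta\,\mu^{\otimes N}(dz).\]
By Lemma \ref{l.h}, this lower bound converges to $e^{-2N\delta}(h_{t-2\delta}(y)-h_{t-\delta}(y))/\delta$, which in turn tends to $-\partial_th_t(y)$ as $\delta\to0$. It remains to divide by $h^\kappa_{t^\kappa}(x)$, which converges to $h_t(y)>0$.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}

Let $y=[x]$ and $L^\kappa=T^\kappa/\lambda^\kappa$. Fix $t>0$, and abbreviate $\Phi=\Phi^{h,L}_t$ and $\Phi^\kappa=\Phi^{h^\kappa,L^\kappa}_t$. A change of time in \eqref{e.Phi} gives $\Phi^{g,T^\kappa}_{\lambda^\kappa t}(\X)=\Phi^\kappa(\X^\kappa)$. So, by Theorem \ref{t.density}(ii), $\Phi^\kappa$ is the density on $[0,t]$ of $\X^{(T^\kappa)}(\lambda^\kappa\,\cdot)$ with respect to $\X^\kappa$. We claim that
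\begin{equation}\label{e.compare}
\ee_x\Big[\big(\Phi([\X^\kappa])-\Phi^\kappa(\X^\kappa)\big)^+\Big]\to0.
\end{equation}

Both functionals are products of three non-negative factors. By \eqref{e.rbd}, those of $\Phi([\X^\kappa])$ are bounded by $1$, $1/h_L(y)$ and $e^{Nt}$. It is therefore enough to show that each factor of $\Phi^\kappa(\X^\kappa)$ is at least the corresponding factor of $\Phi([\X^\kappa])$, up to an error which tends to $0$ in probability. For the indicator this is Lemma \ref{l.ind}. For the ratio it follows from Lemma \ref{l.h} and \eqref{e.typical}. For the exponential it follows from
\[\int_0^t\ee_x\Big[\big(r_L([\X^\kappa](s))-r^\kappa_{L^\kappa}(\X^\kappa(s))\big)^+\Big]\,ds\to0.\]
This holds by bounded convergence: the positive part is at most $N$, it vanishes if $[\X^\kappa](s)\notin\Omega_N$, and for each $s>0$ it tends to $0$ in probability by Lemma \ref{l.hazard} and \eqref{e.typical}. This proves \eqref{e.compare}.

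On paths in $D([0,t],\zz^N)$ started at $y$, the functional $\Phi$ is bounded. It is also continuous, because $\zz^N$-valued paths which converge to $\omega$ are eventually time changes of $\omega$, with time changes tending to the identity. Let $F\colon D([0,t],\zz^N)\to[0,1]$ be continuous. By \eqref{e.compare}, \eqref{e.free} and Theorem \ref{t.density}(i),
\begin{align*}
\ee\Big[F\big([\X^{(T^\kappa)}](\lambda^\kappa\,\cdot)\big)\Big]&=\ee_x\big[F([\X^\kappa])\,\Phi^\kappa(\X^\kappa)\big]\ge\ee_x\big[F([\X^\kappa])\,\Phi([\X^\kappa])\big]-o(1)\\
&=\ee_y\big[F(\Y)\,\Phi(\Y)\big]+o(1)=\ee\big[F(\Y^{(L)})\big]+o(1).
\end{align*}
The same inequality for $1-F$ gives the matching upper bound. We have shown convergence in distribution in $D([0,t],\zz^N)$ for every $t>0$, and hence in $D([0,\infty),\zz^N)$ \cite[Sec.~16]{Bil}. \qed

\end{document}
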